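# Optimal Approximation of Colored Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Colored Clustering, also called Edge-Colored Clustering (ECC), one colors the vertices of an edge-colored hypergraph of rank $r$ so that edges agree with all their vertices. We show that the approximation threshold for maximizing the satisfied edges is exactly $1/r$ for every $r\ge2$, unless P = NP. For graphs this improves the hardness bound from $241/248$ to the optimal $1/2$. It also determines the approximability of welfare maximization with hypergraph valuations. For minimizing the unsatisfied edges, we beat the LP bound $2-2/(r+1)$ for every $r$. We show that the optimal ratio is $2-(1+o(1))\ln\ln r/\ln r$, where the lower bound assumes the Unique Games Conjecture. Finally, we give an essentially optimal quadratic kernel for graphs, answering a question of Kellerhals, Koana, Kunz and Niedermeier.

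## 1. Introduction

An instance $H$ is a hypergraph $(V,E)$ with edge colors $\ell(e)$ and weights $w_e\ge0$. It has *rank* $r$ if every edge has at most $r$ vertices. It is *simple* if no two edges have the same vertex set. A vertex coloring *satisfies* $e$ if every vertex of $e$ gets color $\ell(e)$.

Two edges *conflict* if they intersect and have different colors. A set of edges is *stable* if it contains no conflict. Equivalently, some coloring satisfies all of it.

Let $\operatorname{sat}(H)$ be the maximum satisfied weight, and let $\operatorname{unsat}(H)=w(E)-\operatorname{sat}(H)$. **MaxECC** maximizes the satisfied weight and **MinECC** minimizes the unsatisfied weight.

### Previous results

**MaxECC.** Angel et al. [2] introduced the problem and gave a $1/e^2$-approximation for graphs. A sequence of improvements led to the ratio $154/405$ of Crane et al. [10]. Srinivasan, Srinivasan and Wu [27] then obtained $(1-e^{-r})/r$, which is about $0.43$ for graphs.

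A better algorithm already exists in another setting. MaxECC with parallel edges is exactly welfare maximization with *hypergraph-$r$ valuations*: colors are bidders and vertices are goods. For that problem, Abraham, Babaioff, Dughmi and Roughgarden [1] obtained ratio $1/r$ by Kleinberg–Tardos rounding [19]. The first question in their paper asks for the best possible ratio as a function of $r$.

The known lower bounds do not match this. For graphs, the best one I know is $241/248\approx0.972$, by Alhamdan and Kononov [3]. For large $r$, hardness $O(1/r)$ is inherited from $r$-set packing [20, 21]. That route gives nothing for graphs. It also cannot reach $1/r$, because weighted set packing has a $(2/(r+1)-\varepsilon)$-approximation [8].

**MinECC.** The best known ratio in terms of $r$ is Veldt's $2-2/(r+1)$, which matches the integrality gap of the standard LP [28]; see also [26]. Put
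$$\Lambda_r=\frac{\ln\ln r}{\ln r}.$$
MinECC of rank $r$ contains Vertex Cover on graphs of maximum degree $r$. Hence ratio $2-(2+o(1))\Lambda_r$ is hard under the Unique Games Conjecture (UGC) [5, 28].

**Kernels.** Kellerhals et al. [15] gave a kernel of size $O(k^{5/2})$ for finding $k$ stable edges in a graph. They asked whether $O(k^2)$ is possible.

### New results

**Theorem 1.** *For every $r\ge2$ and $\varepsilon>0$, it is NP-hard to approximate MaxECC within $1/r+\varepsilon$. This holds for simple, unweighted, $r$-uniform, $r$-partite hypergraphs whose number of colors depends only on $r$ and $\varepsilon$.*

So the threshold is exactly $1/r$, both for MaxECC and for the welfare problem of [1]. It is $1/2$ even for simple bipartite graphs.

**Theorem 2.**

*(a) For every $r\ge2$ there is $\varepsilon_r>0$ such that MinECC of rank $r$ has a randomized $(2-\frac2{r+1}-\varepsilon_r)$-approximation. In particular, $4/3$ is not optimal for graphs.*

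*For every $\varepsilon>0$ and all sufficiently large $r$:*

*(b) MinECC of rank $r$ has a randomized $(2-(1-\varepsilon)\Lambda_r)$-approximation.*

*(c) Assuming the UGC, ratio $2-(1+\varepsilon)\Lambda_r$ is NP-hard, even for simple, unweighted, $r$-uniform hypergraphs with $\lceil\ln r\rceil$ colors.*

*The ratios in (b) and (c) also hold for MIN $r$-SAT, the problem of minimizing the weight of satisfied clauses.*

For MIN $r$-SAT with general $r$, the best earlier ratio I know is $2-2^{1-r}$ [9]; see [6] for $r\le3$. A proof of the UGC has recently been announced [24]. I keep it as an explicit hypothesis, and only part (c) uses it.

**Theorem 3.** *Deciding whether a simple graph has $k$ stable edges admits a kernel with fewer than $16k^2$ edges. For no $\varepsilon>0$ does it admit a kernel of bit size $O(k^{2-\varepsilon})$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

Ratios of randomized algorithms are in expectation. As usual, we treat semidefinite programs as solved exactly and Gaussians as sampled exactly.

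## 2. Two tools

The standard LP has variables $x_{v,c}\ge0$ and $z_e\ge0$, with constraints
$$\sum_c x_{v,c}=1\quad(v\in V),\qquad z_e\le x_{v,\ell(e)}\quad(v\in e).\tag{LP}$$
Define
$$\varphi(z)=\frac{z}{r-(r-1)z}.$$

The first lemma is a deterministic form of the rounding in [1, 19]. Since $\varphi(z)\ge z/r$, applying it to a solution that maximizes $\sum_e w_ez_e$ gives the $1/r$-approximation matching Theorem 1.

**Lemma 4.** *Given a solution of (LP), one can find in polynomial time a coloring that satisfies weight at least $\sum_e w_e\varphi(z_e)$.*

*Proof.* Let $W$ be the set of uncolored vertices, initially $V$. Define the potential as the weight already satisfied plus $\sum_{e\subseteq W}w_e\varphi(z_e)$. A *move* $(c,\theta)$, with $\theta\in[0,1]$, gives color $c$ to every $v\in W$ with $x_{v,c}>\theta$. We measure sets of moves by summing over $c$ and integrating over $\theta$.

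Fix $e\subseteq W$. The moves that satisfy $e$ have measure at least $z_e$. The moves that color some vertex of $e$ have measure
$$\sum_c\max_{v\in e}x_{v,c}\le |e|-(|e|-1)z_e\le r-(r-1)z_e.$$
So the change in potential has nonnegative integral over all moves.

Moves that color nothing change nothing. Hence, while $W\ne\emptyset$, some move colors a vertex without decreasing the potential. There are only polynomially many distinct moves, so we can find one and repeat. ∎

The second lemma removes parallel edges.

**Lemma 5.** *Fix $r\ge2$. Let $H$ be an unweighted $r$-uniform instance with $m$ edges, let $p>m$ be prime, and put $K=p^{4r-1}$. In time polynomial in $|H|$ and $p$, one can build a simple, unweighted, $r$-uniform instance $H'$ with*
$$\left|\frac{\operatorname{sat}(H')}K-\operatorname{sat}(H)\right|\le\frac mp,\qquad \left|\frac{\operatorname{unsat}(H')}K-\operatorname{unsat}(H)\right|\le\frac{2m}p.$$
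*It uses the same colors as $H$, and it is $r$-partite if $H$ is.*

*Proof.* Order $V$ and give the edges distinct tags $j_e\in\mathbb F_p$. The new vertex set is $V\times\mathbb F_p^4$. Replace $e=\{v_1<\dots<v_r\}$ by all edges $\{(v_1,\xi_1),\dots,(v_r,\xi_r)\}$ with $\xi_1\cdot\xi_2=j_e$, each of color $\ell(e)$. The tags make $H'$ simple.

For $t\ne0$, the matrix $(\exp(2\pi i\,t\,\xi\cdot\xi'/p))_{\xi,\xi'}$ has orthogonal rows and operator norm $p^2$. Expand the condition $\xi_1\cdot\xi_2=j_e$ in additive characters. For any $X_1,X_2\subseteq\mathbb F_p^4$, it follows that the number of solutions in $X_1\times X_2$ is within $p^6$ of $|X_1||X_2|/p$. So the number of replacements of $e$ with all $\xi_i\in X_i$ is within $K/p$ of
$$K\prod_{i=1}^r\frac{|X_i|}{p^4}.$$

Given a coloring of $H'$, color each $v\in V$ independently with the color of a random vertex $(v,\xi)$. The number of satisfied edges of $H'$ is within $Km/p$ of $K$ times the expected number satisfied in $H$. Every coloring of $H$ arises in this way, which proves the first bound. The second follows because $H'$ has $Km\pm Km/p$ edges. ∎

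## 3. Optimal hardness of MaxECC

We use the set system behind Feige's hardness of maximum coverage [11], and place a complete hypergraph of its own color on each set. A color that receives an $\alpha$ fraction of its set then earns $\alpha^r$.

In a yes-instance, some of the sets partition the universe. In a no-instance, the sets that matter behave locally like independent events. We show that the best one can then do is to serve them in a priority order, which earns about $\int_0^\infty e^{-rt}\,dt=1/r$. A related extremal phenomenon underlies the optimality of correlated sampling [7].

### 3.1 Sharing independent events

**Lemma 6.** *Let $D\ge2$ and $q=1-1/D$. Let $Z_1,\dots,Z_n$ be independent events of probability $1/D$. Let $X_j\subseteq Z_j$ be pairwise disjoint events, and put $t_j=D\Pr[X_j]$. Then*
$$\frac1D\sum_jt_j^r\le\frac1{1+q+\dots+q^{r-1}}.$$

*Proof.* Assume $t_1\ge\dots\ge t_n$. For every $h$,
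$$\sum_{j\le h}t_j\le D\Pr[Z_1\cup\dots\cup Z_h]=D(1-q^h)=\sum_{j\le h}q^{j-1}.$$
The sequence $t_j^{r-1}$ is nonnegative and nonincreasing. Summation by parts, followed by Hölder's inequality, gives
$$\sum_jt_j^r\le\sum_jt_j^{r-1}q^{j-1}\le\Big(\sum_jt_j^r\Big)^{1-1/r}\Big(\sum_jq^{r(j-1)}\Big)^{1/r}.$$
Thus $\sum_jt_j^r\le1/(1-q^r)$. Multiply by $1/D=1-q$. ∎

### 3.2 The set system

We use the following consequence of the PCP theorem [4] and parallel repetition [25], in the regular form of [11].

**Label Cover.** For every $\delta>0$ there are constants $d_A,d_B$ and finite alphabets $\Sigma_A,\Sigma_B$ for which the following problem is NP-hard. The input is a simple bipartite graph on $A\cup B$, with all degrees $d_A$ in $A$ and $d_B$ in $B$, and a map $\pi_{ab}:\Sigma_A\to\Sigma_B$ for each edge. A labeling $L$ satisfies $ab$ if $\pi_{ab}(L(a))=L(b)$. One must distinguish:

- **Yes:** some labeling satisfies every edge.
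- **No:** every labeling satisfies at most a $\delta$ fraction of the edges.

Fix an integer $D\ge2$. A *star* is a tuple $s=(b;a_1,\dots,a_D)$, where $b\in B$ and the $a_i$ are neighbors of $b$, with repetitions allowed. The pair $(s,i)$ is a *slot* of $a_i$. By regularity, every $a\in A$ has the same number $n_0$ of slots.

Let $\Omega=[D]^{\Sigma_B}$. The universe $U$ consists of all pairs $(s,\omega)$ with $s$ a star and $\omega\in\Omega$. For a slot $(s,i)$ and a label $\sigma\in\Sigma_A$, define the *cell*
$$Z(s,i,\sigma)=\{(s,\omega):\ \omega_{\pi_{a_ib}(\sigma)}=i\}.$$
Let $S_{a,\sigma}$ be the union of the cells $Z(s,i,\sigma)$ over the slots $(s,i)$ of $a$.

The cells in this union are disjoint. Indeed, two slots of $a$ in the same star prescribe different values for the same coordinate of $\omega$. So every set $S_{a,\sigma}$ has the same size
$$N=n_0|\Omega|/D=|U|/|A|.$$

For a map $f:U\to A\times\Sigma_A$, let $\alpha_{a,\sigma}$ be the fraction of $S_{a,\sigma}$ on which $f=(a,\sigma)$. With $a$ uniform in $A$, define
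$$\operatorname{val}(f)=\mathbb E_{a}\sum_\sigma\alpha_{a,\sigma}^r.$$

**Lemma 7.** *In the yes case, some $f$ has $\operatorname{val}(f)=1$. In the no case, every $f$ and every $\eta\in(0,1)$ satisfy*
$$\operatorname{val}(f)\le\frac1{1+q+\dots+q^{r-1}}+\eta+\frac{D^4\delta}{\eta^2},\qquad\text{where } q=1-\frac1D.$$

*Proof.* Suppose that $L$ satisfies every edge. The point $(s,\omega)$ lies in $Z(s,i,L(a_i))$ exactly when $i=\omega_{L(b)}$. So the sets $S_{a,L(a)}$ partition $U$. Mapping each of them to its own index gives value $1$.

Now consider the no case, and fix $f$.

*Step 1: short lists.* The preimages of $f$ are disjoint and $|A|N=|U|$, so
$$\mathbb E_a\sum_\sigma\alpha_{a,\sigma}\le1.\tag1$$
For fixed $a$, all the sets $S_{a,\sigma}$ lie over stars containing $a$. There are at most $n_0|\Omega|=DN$ points over those stars, so $\sum_\sigma\alpha_{a,\sigma}\le D$. Therefore each list
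$$L_a=\{\sigma:\alpha_{a,\sigma}\ge\eta\}$$
has at most $D/\eta$ elements. By (1) and $r\ge2$, labels outside the lists contribute at most $\eta$ to $\operatorname{val}(f)$.

*Step 2: lists rarely agree.* Call a star *bad* if $\pi_{a_ib}(L_{a_i})$ and $\pi_{a_jb}(L_{a_j})$ intersect for some $i\ne j$.

Label each $a$ by a uniform element of $L_a$. Label each $b$ by choosing a uniform neighbor $a'$ and projecting an independent uniform element of $L_{a'}$. Use an arbitrary label whenever the list is empty. The expected fraction of satisfied edges is at least
$$(\eta/D)^2\,\Pr\big[\pi_{ab}(L_a)\cap\pi_{a'b}(L_{a'})\ne\emptyset\big],$$
where $b$ is uniform and $a,a'$ are independent uniform neighbors of $b$. This quantity is at most $\delta$. A union bound over $i,j$ shows that at most a $D^4\delta/\eta^2$ fraction of the stars are bad.

*Step 3: passing to one star.* Let $X(s,i,\sigma)$ be the part of $Z(s,i,\sigma)$ on which $f=(a_i,\sigma)$. Let $\alpha_{s,i,\sigma}$ be its size relative to that cell. Then $\alpha_{a,\sigma}$ is the average of $\alpha_{s,i,\sigma}$ over the slots of $a$. By convexity,
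$$\operatorname{val}(f)\le\eta+\mathbb E_s[Y_s],\qquad Y_s=\frac1D\sum_{i=1}^D\sum_{\sigma\in L_{a_i}}\alpha_{s,i,\sigma}^r.$$
For fixed $s$, the sets $X(s,i,\sigma)$ are pairwise disjoint. Two of them either carry different values of $f$ or lie in different cells of one set $S_{a,\sigma}$. Hence $Y_s\le\frac1D\sum_{i,\sigma}\alpha_{s,i,\sigma}\le1$ for every star.

*Step 4: stars that are not bad.* Group the pairs $(i,\sigma)$ with $\sigma\in L_{a_i}$ by their projection $\beta=\pi_{a_ib}(\sigma)$. If $s$ is not bad, all pairs in the group of $\beta$ have the same index $i(\beta)$. So the union $X_\beta$ of their sets $X(s,i,\sigma)$ lies in the event $\{\omega_\beta=i(\beta)\}$.

Under the uniform measure on $\Omega$, these events have probability $1/D$. They are independent because they involve different coordinates. Merging the terms of a group only increases the sum of $r$th powers, so Lemma 6 gives
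$$Y_s\le\frac1D\sum_\beta\big(D\Pr[X_\beta]\big)^r\le\frac1{1+q+\dots+q^{r-1}}.$$
Together with Steps 2 and 3, this proves the lemma. ∎

### 3.3 Proof of Theorem 1

Assume $\varepsilon\le1/2$. Choose $D$ large, then $\eta$ small, then $\delta$ small, so that the bound in Lemma 7 is at most $1/r+\varepsilon/2$.

The hypergraph $H$ has vertex set $U\times[r]$. For each $(a,\sigma)$ and each $(u_1,\dots,u_r)\in S_{a,\sigma}^r$, it has an edge $\{(u_1,1),\dots,(u_r,r)\}$ of color $(a,\sigma)$. It is $r$-partite and has polynomial size.

A coloring of $H$ consists of $r$ maps $f_1,\dots,f_r$ on $U$, with fractions $\alpha^{(j)}_{a,\sigma}$. Put $M=|A|N^r$. By the AM–GM inequality, the number of satisfied edges is
$$M\,\mathbb E_a\sum_\sigma\prod_{j=1}^r\alpha^{(j)}_{a,\sigma}\le\frac Mr\sum_{j=1}^r\operatorname{val}(f_j),$$
with equality if the maps coincide. So $\operatorname{sat}(H)\ge M$ in the yes case, and $\operatorname{sat}(H)\le(1/r+\varepsilon/2)M$ in the no case.

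The set $S_{a,\sigma}$ meets $S_{a',\sigma'}$ only if $a$ and $a'$ have a common neighbor. So each set meets at most $d_Ad_B|\Sigma_A|$ sets. Greedily rename the colors, using a constant number of names, so that intersecting sets keep different colors. This changes no conflict.

Finally, apply Lemma 5 with a prime $p\ge10m/\varepsilon$ of size $O(m/\varepsilon)$. The result is simple, and the ratio between the no and yes values is at most
$$\frac{1/r+\varepsilon/2+\varepsilon/10}{1-\varepsilon/10}<\frac1r+\varepsilon.\qquad∎$$

## 4. Algorithms for MinECC

Strengthen (LP) by adding a unit vector $y_0$ and vectors $y_e$ with
$$\|y_e\|^2=\langle y_e,y_0\rangle=z_e,\qquad\langle y_e,y_f\rangle=0\quad\text{if $e$ and $f$ conflict}.$$
Fix a solution maximizing $\sum_ew_ez_e$. This is a relaxation: for any coloring, take $y_e=y_0$ on satisfied edges and $y_e=0$ on the others. Thus
$$\sum_ew_ez_e\ge\operatorname{sat}(H),\qquad\sum_ew_e(1-z_e)\le\operatorname{unsat}(H).$$

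For $0<\kappa<1/3$, call an edge *low* if $z_e<(1-\kappa)/2$, *high* if $z_e>(1+\kappa)/2$, and *middle* otherwise.

This split and the use of Gaussian thresholds follow Halperin [12] and Karger, Motwani and Sudan [14]. Their analyses use a union bound over conflicts, but here an edge may have arbitrarily many conflicts. We instead resolve all conflicts at a vertex with one affine hyperplane, so only $r$ events matter for each edge.

Let $Q(t)$ be the probability that a standard Gaussian exceeds $t$. We use $Q(t)\le\frac12e^{-t^2/2}$ for $t\ge0$, and $Q(t)=e^{-(1+o(1))t^2/2}$ as $t\to\infty$.

**Lemma 8.** *Let $h>0$ and $t=h\sqrt{2\kappa/(1-\kappa)}$. In polynomial time one can sample a stable set that contains every high edge, and contains each middle edge with probability at least $Q(t)(1-rQ(h))$.*

*Proof.* By (LP), high edges conflict only with low edges. So we keep the high edges, discard the low ones, and consider only middle edges from now on. They have $z_e>1/3$, so at most two of their colors meet at any vertex.

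Define unit vectors
$$p_e=\frac{y_e-z_ey_0}{\sqrt{z_e(1-z_e)}},$$
and put $\rho=(1-\kappa)/(1+\kappa)$. Note that $t\sqrt\rho=h\sqrt{1-\rho}$. If $e$ and $f$ conflict, then
$$\langle p_e,p_f\rangle=-\sqrt{\frac{z_ez_f}{(1-z_e)(1-z_f)}}\le-\rho.$$

Sample one standard Gaussian vector $g$. A vertex that sees only one color takes that color.

Suppose that $v$ sees two colors $c,c'$. Let $P,P'$ be the sets of vectors $p_e$ of its edges of these colors. Let $n$ be the point of minimum norm in the convex hull of $P$, which a convex quadratic program finds. We have $\langle n,p'\rangle\le-\rho$ for all $p'\in P'$, so $a=\|n\|$ lies in $[\rho,1]$. Put $u=n/a$ and $b=\rho/a$. Minimality of $n$ gives $\langle p,n\rangle\ge\|n\|^2$ for $p\in P$. Hence
$$\langle p,u\rangle\ge a\quad(p\in P),\qquad\langle p',-u\rangle\ge b\quad(p'\in P').$$

Set
$$\tau=at-h\sqrt{1-a^2},\qquad\tau'=bt-h\sqrt{1-b^2}.$$
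Since $ab=\rho$, we have $a+b\ge2\sqrt\rho$ and
$$\sqrt{1-a^2}+\sqrt{1-b^2}\le\sqrt{2(2-a^2-b^2)}\le2\sqrt{1-\rho}.$$
Therefore $\tau+\tau'\ge0$. Give $v$ color $c$ if $\langle g,u\rangle\ge\tau$, and color $c'$ otherwise. Almost surely, $v$ then gets $c'$ whenever $\langle g,-u\rangle\ge\tau'$.

Fix a middle edge $e$ and condition on $\langle g,p_e\rangle\ge t$, an event of probability $Q(t)$. Consider a vertex $v\in e$ that sees two colors, and suppose $p_e\in P$. With $a'=\langle p_e,u\rangle\ge a$, write
$$\langle g,u\rangle=a'\langle g,p_e\rangle+\sqrt{1-a'^2}\,G,$$
where $G$ is a standard Gaussian independent of $\langle g,p_e\rangle$. If $G\ge-h$, the right side is at least $\tau$, so $v$ gets color $\ell(e)$. The case $p_e\in P'$ is the same, with $-u,b,\tau'$ in place of $u,a,\tau$.

So each vertex of $e$ gets the wrong color with conditional probability at most $Q(h)$. Output the high edges together with the satisfied middle edges. A union bound over the vertices of $e$ completes the proof. ∎

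### Proof of Theorem 2(b)

Assume $\varepsilon<1$. Take $h=\sqrt{2\ln r}$ and $\kappa=(1-\varepsilon)\Lambda_r/2$. Then $rQ(h)\le1/2$ and $t^2/2=(1-\varepsilon+o(1))\ln\ln r$. For large $r$, each middle edge is kept with probability at least
$$Q(t)/2=(\ln r)^{-1+\varepsilon+o(1)}\ge2\kappa.$$

Every edge $e$ is therefore discarded with probability at most $\frac2{1+\kappa}(1-z_e)$:

- A high edge is never discarded.
- For a low edge, this bound exceeds $1$.
- For a middle edge, this bound is at least $\frac{1-\kappa}{1+\kappa}\ge1-2\kappa$.

The ratio is at most $2/(1+\kappa)=2-(1-\varepsilon-o(1))\Lambda_r$. Since $\varepsilon$ is arbitrary, (b) follows.

For MIN $r$-SAT, first set tautologies aside. View each clause as an edge that requests, from each of its variables, the value falsifying its literal. Use that value in place of $\ell(e)$ in (LP). Two clauses conflict if they request different values from some variable. The proof never uses that an edge requests the same value from all its vertices, so it applies unchanged. ∎

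### Proof of Theorem 2(a)

MinECC is weighted Vertex Cover on the conflict graph. The Nemhauser–Trotter theorem [23] reduces this, without loss in ratio, to an induced subgraph in which every cover has at least half the total weight. That subgraph is the conflict graph of a subinstance. So we may assume $w(E)=1$ and $s:=\operatorname{sat}(H)\le1/2$.

Note that $\varphi(1/2)=1/(r+1)\le1/3$. Choose $h$ with $rQ(h)\le1/9$. Then choose $\kappa$ so small that $Q(t)\ge0.45$ and $\varphi\le0.35$ on $I=[\frac{1-\kappa}2,\frac{1+\kappa}2]$. Lemma 8 keeps each middle edge with probability at least $0.4$.

The function $\varphi$ is increasing and strictly convex on $[0,1]$. Let $T$ be its tangent at $1/2$. Then $\varphi\ge T$ on $[0,1]$, and there is $\mu\in(0,1)$, depending only on $r$, with $\varphi\ge T+2\mu$ outside $I$. Checking $z\in I$ and $z\notin I$ separately gives
$$(1-\mu)\varphi(z)+0.4\mu\,\mathbf 1_I(z)\ge T(z)+\mu/20.$$

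Run the algorithms of Lemmas 4 and 8 and return the better result. It is at least as good as their mixture with weights $1-\mu$ and $\mu$. Since $T$ is affine and increasing, the expected satisfied weight is at least $\max\{\varphi(s),\,T(s)+\mu/20\}$. So the ratio is at most
$$\min\left\{\frac r{r-(r-1)s},\ \frac{1-T(s)-\mu/20}{1-s}\right\}.$$
The first term is below $2r/(r+1)$ for $s<1/2$, and the second is below it for $s=1/2$. The minimum is continuous on $[0,1/2]$, so its maximum there is strictly below $2r/(r+1)$. ∎

## 5. Matching hardness of MinECC

We first prove hardness of MIN $r$-SAT by a long-code test in the style of [5, 17]. We then encode truth values as contests between pairs of colors.

**The UGC** ([16]; left-regularity may be assumed [18]). For every $\zeta>0$ there is $R$ such that the following problem is NP-hard. The input is a left-regular bipartite multigraph on $A\cup B$, with a permutation $\pi_{uv}$ of $[R]$ on each edge. A labeling $L$ satisfies $uv$ if $L(u)=\pi_{uv}(L(v))$. One must distinguish instances where a $1-\zeta$ fraction of the edges can be satisfied (yes) from those where at most a $\zeta$ fraction can (no).

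For $g:\{0,1\}^R\to[0,1]$ under the uniform measure, let $\operatorname{Inf}_i(g)=\sum_{S\ni i}\hat g(S)^2$. We need the following special case of a theorem of Mossel.

**Gaussian bound** ([22], Theorem 1.14 and Proposition 1.15). Let $\nu$ be a distribution of full support on pairs of bits. Suppose its second bit is uniform and the two bits have correlation $\rho\in(0,1)$. For every $\delta>0$ there is $\tau>0$, independent of $R$, with the following property. Let $f,g:\{0,1\}^R\to[0,1]$ and $(y,a)\sim\nu^R$. If $\mathbb Ef(y)\ge\gamma$, $\mathbb Eg(a)=1/2$, and $\operatorname{Inf}_i(g)\le\tau$ for all $i$, then
$$\mathbb E[f(y)g(a)]\ge\Gamma_\rho(\gamma)-\delta,\qquad\Gamma_\rho(\gamma):=\Pr[G_1\ge Q^{-1}(\gamma),\ G_2\le0].$$
Here $G_1,G_2$ are standard Gaussians with correlation $\rho$.

### 5.1 Parameters

Fix $\varepsilon>0$ and let $r$ be large. Choose a rational $\kappa=(1+\varepsilon+o(1))\Lambda_r/2$, and put
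$$q=\frac{1-\kappa}2,\qquad\theta=r^{-2},\qquad\gamma=\frac1{\ln r}.$$
Let $\nu$ be the distribution of bits $(y,a)$ in which $a$ is uniform, $\Pr[y=1]=q$, and $\Pr[a=0\mid y=1]=\theta$. It has full support and correlation $\rho=(1-2\theta)\sqrt{q/(1-q)}$. In particular,
$$1-\rho^2\ge\frac{2\kappa}{1+\kappa}=(1+\varepsilon+o(1))\Lambda_r.$$

Let $t=Q^{-1}(\gamma)$, so that $t^2=(2+o(1))\ln\ln r$. The event $t\le G_1\le t+1$ has probability at least $\gamma/2$. Therefore
$$\delta:=\frac{\Gamma_\rho(\gamma)}3\ \ge\ \frac\gamma6\,Q\!\left(\frac{t+1}{\sqrt{1-\rho^2}}\right)\ \ge\ r^{-1/(1+\varepsilon)-o(1)}.\tag2$$
Take $\tau$ from the Gaussian bound for this $\nu$ and $\delta$. Take a Unique Games instance with $\zeta<\min\{\theta,\ \gamma\theta\tau^2/4\}$.

### 5.2 The Boolean test

The *literals* are the pairs $(v,a)\in B\times\{0,1\}^R$. The negation of $(v,a)$ is $(v,\bar a)$, where $\bar a$ is the bitwise complement. An *assignment* makes exactly one literal of each such pair true.

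A random *seed* is a pair $(u,y)$, where $u\in A$ is uniform and the $R$ bits of $y$ are independently $1$ with probability $q$. A seed generates a random literal as follows.

1. Choose a uniform edge $uv$ at $u$.
2. Sample $a$ from $\nu^R$ conditioned on $y$.
3. Form the string $a\circ\pi_{uv}$, whose $j$th bit is $a_{\pi_{uv}(j)}$. Flip each of its bits independently with probability $\theta$, obtaining $a'$.
4. Output $(v,a')$.

Given an assignment, call a seed *safe* if it generates a false literal with probability less than $\delta$.

**Lemma 9.** *In the yes case, there is an assignment under which $r$ literals, generated independently from one random seed, are all true with probability at least $q-3/r$. In the no case, under every assignment, a random seed is safe with probability at most $2\gamma$.*

*Proof.* In the yes case, take a labeling $L$ satisfying a $1-\zeta$ fraction of the edges. Make $(v,a)$ true if and only if $a_{L(v)}=1$. The event $y_{L(u)}=1$ has probability $q$ and is independent of $u$. Conditioned on it, each generated literal is false with probability at most $\zeta+2\theta\le3/r^2$. A union bound proves the first claim.

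In the no case, fix an assignment. Let $f_v(a)$ indicate that $(v,a)$ is false. Let $F_v(a)$ be the expectation of $f_v$ after each bit of $a$ is flipped with probability $\theta$. Then $\mathbb EF_v=1/2$, and
$$\sum_j\operatorname{Inf}_j(F_v)=\sum_S|S|(1-2\theta)^{2|S|}\hat f_v(S)^2\le1/\theta.$$
So the list $L_v=\{j:\operatorname{Inf}_j(F_v)\ge\tau/2\}$ has at most $2/(\theta\tau)$ elements.

Put $g_u(a)=\mathbb E_vF_v(a\circ\pi_{uv})$, averaging over the edges at $u$. This function has mean $1/2$. Let $Y_u$ be the set of $y$ for which $(u,y)$ is safe. By the definition of safe,
$$\mathbb E[\mathbf 1_{Y_u}(y)\,g_u(a)]\le\delta<\Gamma_\rho(\gamma)-\delta.$$
If $\Pr[y\in Y_u]\ge\gamma$, the Gaussian bound therefore gives a coordinate $i_u$ with $\operatorname{Inf}_{i_u}(g_u)>\tau$. Influences are convex and at most $1$. So at least a $\tau/2$ fraction of the edges $uv$ at such a $u$ have $\pi_{uv}^{-1}(i_u)\in L_v$.

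Suppose that at least a $\gamma$ fraction of the vertices $u$ have $\Pr[y\in Y_u]\ge\gamma$. Label each of them by $i_u$, and label each $v$ by a uniform element of $L_v$ if that list is nonempty. In expectation this satisfies at least a $\gamma\theta\tau^2/4>\zeta$ fraction of the edges, a contradiction. Hence a random seed is safe with probability at most $\gamma+\gamma$. ∎

### 5.3 Proof of Theorem 2(c)

Use $J=\lceil\ln r\rceil$ colors. The vertices are the triples $(\lambda,c,c')$, where $\lambda$ is a literal and $c\ne c'$ are colors, with the identification
$$(\lambda,c,c')=(\bar\lambda,c',c).$$
The edge weights are the probabilities in the following experiment.

1. Choose a random seed and a uniform color $c$.
2. Independently for $i=1,\dots,r$, generate a literal $\lambda_i$ from the seed and choose a uniform color $c_i\ne c$.
3. Output the edge $\{(\lambda_i,c,c_i):1\le i\le r\}$ with color $c$.

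*Yes case.* Take the assignment of Lemma 9. Give $(\lambda,c,c')$ color $c$ if $\lambda$ is true, and color $c'$ otherwise. This respects the identification. An edge is satisfied whenever all its literals are true, so
$$\operatorname{unsat}(H)\le\frac{1+\kappa}2+\frac3r.$$

*No case.* Fix a coloring. Say that $c$ *wins* $\lambda$ if $(\lambda,c,c')$ has color $c$ for every $c'\ne c$. If $c$ wins $\lambda$, then by the identification no other color wins $\bar\lambda$. So $\lambda$ and $\bar\lambda$ cannot both have two or more winners. Hence there is an assignment in which every false literal has at most one winner.

Consider a seed that is not safe under this assignment. It generates a false literal with probability at least $\delta$. At most one color wins more than half of this probability mass. For any other color $c$, each $\lambda_i$ is not won by $c$ with probability at least $\delta/2$. In that event, the vertex $(\lambda_i,c,c_i)$ does not have color $c$ with probability at least $1/J$.

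Given the seed and $c$, the $r$ choices are independent. By Lemma 9 and (2), for large $r$,
$$\operatorname{sat}(H)\le2\gamma+\frac1J+\exp\!\Big(-\frac{r\delta}{2J}\Big)\le\frac4{\ln r}.$$

The ratio between the values of $\operatorname{unsat}(H)$ in the two cases is therefore at least
$$\frac{1-4/\ln r}{(1+\kappa)/2+3/r}=2-(1+\varepsilon+o(1))\Lambda_r.$$

For fixed $r$, the instance has polynomial size, and its weights have a polynomially bounded common denominator. Replace weights by parallel edges. Pad each edge to size $r$ with new private vertices, and apply Lemma 5. This changes the gap by an arbitrarily small amount. Since $\varepsilon$ is arbitrary, (c) follows.

For MIN $r$-SAT, output the clause $\bar\lambda_1\vee\dots\vee\bar\lambda_r$ instead. By Lemma 9, the minimum satisfied weight is at most $(1+\kappa)/2+3/r$ in the yes case. It is at least $1-2\gamma-e^{-r\delta}$ in the no case. This gives the same gap. ∎

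## 6. The optimal kernel: proof of Theorem 3

A *class* at $v$ is the set of edges of one color at $v$. Since the graph is simple, different classes at $v$ lead to disjoint sets of neighbors.

**Upper bound.** We use one rule from [15]: if $v$ has more than $2k$ nonempty classes, delete a smallest one. To see that the rule is safe, suppose a stable set of exactly $k$ edges uses the deleted class. It covers at most $2k-1$ vertices other than $v$, so some other class at $v$ avoids all of them. That class is at least as large and can replace the edges used at $v$.

Apply the rule exhaustively. We claim that a reduced no-instance has fewer than $16k^2$ edges. The kernel then replaces any larger reduced instance by a trivial yes-instance, and deletes isolated vertices.

Matchings are stable, so a no-instance has a vertex cover $S$ with $|S|<2k$. For $v\in S$, put
$$s_v=\max\Big\{0,\ \frac{\deg(v)-6k}{2k}\Big\}.$$
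Call a class at $v$ *large* if it has more than $s_v$ edges. The other classes contain at most $2ks_v$ edges in total. So if $s_v>0$, the large classes contain at least $6k$ edges.

Process the vertices $v$ with $s_v>0$ in turn. We build vertex-disjoint monochromatic stars with centers in $S$ and leaves outside $S$. Their union is stable, so there are always fewer than $k$ leaves. Call a vertex *blocked* if it is in $S$ or is already a leaf. Fewer than $3k$ vertices are blocked.

When $v$ is processed, some large class at $v$ therefore has at least half its edges leading to unblocked vertices. Add these edges as a star. It has at least $s_v/2$ leaves. At the end we obtain $\sum_vs_v<2k$, and hence
$$|E|\le\sum_{v\in S}\deg(v)\le6k|S|+2k\sum_{v\in S}s_v<16k^2.$$

**Lower bound.** Jansen and Pieterse [13] proved the following. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm reduces $n$-vertex Dominating Set instances to equivalent instances, of any problem, with $O(n^{2-\varepsilon})$ bits. So it suffices to reduce Dominating Set to our problem with $k=O(n)$.

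Given a graph $G$, create vertices $u,u',u''$ for each $u\in V(G)$. Add the edge $uu'$ with color $0$. For each $v$ in the closed neighborhood $N[u]$, add the edge $uv''$ with a color $c_u$ private to $u$. The resulting graph is simple.

Given a stable set, let $X$ be the set of vertices $u$ whose color $c_u$ it uses. It contains at most one edge at each $v''$, so its size is at most
$$n-|X|+|N[X]|=2n-\big|X\cup(V(G)\setminus N[X])\big|.$$
The set on the right dominates $G$.

Conversely, a dominating set $X$ gives $2n-|X|$ stable edges: take $uu'$ for each $u\notin X$, and one edge from $X$ to each $v''$. So $G$ has a dominating set of size at most $d$ if and only if there are $k=2n-d$ stable edges. ∎
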